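\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\derR}{\mathbf{R}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\pH}{{}^{p}\mathcal{H}}
\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\Dbc}{\mathrm{D}^{b}_{c}}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ssupp}{SS}
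\DeclareMathOperator{\re}{Re}

\title{Torsion points on cohomology support loci:\\
a short proof with vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schnell proved that the cohomology support loci of a complex of mixed Hodge
modules with $\ZZ$-structure on an abelian variety are complete unions of
arithmetic subvarieties. We give a short proof in which linearity and torsion are
obtained together. It uses no Fourier--Mukai transform, no earlier generic
vanishing or linearity theorem, and no induction on the dimension.
\end{abstract}

\section{Overview of the paper}

\subsection{Introduction}

On a projective complex manifold $X$, the line bundles $L \in \Pic^0(X)$ with
$\dim H^q(X, \Omega_X^p \otimes L) \geq m$ fill out finitely many translates of
subtori, by the work of Green and Lazarsfeld \cite{GL1,GL2}. Each translate
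contains a point of finite order. This was predicted by Beauville and Catanese
\cite{Beauville} and established by Simpson \cite{Simpson}, and again by Pink and
Roessler \cite{PR}.

Schnell \cite{Schnell-torsion} found a generalization to mixed Hodge modules on
abelian varieties. His proof builds on the theory of holonomic
$\mathcal{D}$-modules in \cite{Schnell-holonomic}, which supplies the linearity of
the loci and codimension bounds for Fourier--Mukai transforms. The torsion points
are then produced by an induction on the dimension that also involves perverse
sheaves over $\ZZ$. Here we prove the full theorem without these tools. We need
only the basic formalism of mixed Hodge modules, Deligne's semisimplicity theorem,
Kronecker's theorem, and textbook facts about constructible sheaves.

\begin{note}
Versions for polarizable Hodge modules on compact complex tori are due to Wang
\cite{Wang} and to Pareschi, Popa, and Schnell \cite{PPS}. Both papers reduce to
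abelian varieties and apply Schnell's results there.
\end{note}

\subsection{Cohomology support loci for mixed Hodge modules}

Let $A$ be a complex abelian variety of dimension $g$. Each point $\rho$ of
$\Char(A) = \Hom(\pi_1(A), \CC^*)$ defines a rank one local system $\CC_\rho$. For
$K \in \Dbc(\CC_A)$, we abbreviate
\[
  H^k_\rho(K) = H^k(A, K \otimes \CC_\rho).
\]
A subscript $\QQ$ or $\CC$ indicates extension of scalars. Let $M \in \Db\MHM(A)$
be a complex of graded-polarizable mixed Hodge modules, with underlying complex
$\rat M \in \Dbc(\QQ_A)$. Its \emph{cohomology support loci} are
\[
  S^k_m(A,M) = \bigl\{\, \rho \in \Char(A) \bigm|
     \dim H^k_\rho\bigl((\rat M)_\CC\bigr) \geq m \,\bigr\}.
\]
We say that an object of $\Dbc(\QQ_A)$ has a \emph{$\ZZ$-structure} if it is
isomorphic to $E_\QQ$ for some $E \in \Dbc(\ZZ_A)$, and that $M$ has one if
$\rat M$ does. An \emph{arithmetic subvariety} of $\Char(A)$ is a set
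$\tau \cdot f^*\Char(B)$, where $\tau$ has finite order and $f \colon A \to B$ is
the quotient by an abelian subvariety.

\begin{theorem}[Schnell] \label{thm:main}
Let $M \in \Db\MHM(A)$ have a $\ZZ$-structure. Then every $S^k_m(A,M)$ is a
complete union of arithmetic subvarieties, that is, a finite union of sets
\[
  \{\, \tau^j \mid \gcd(j,n) = 1 \,\} \cdot f^*\Char(B),
\]
with $\tau \in \Char(A)$ of finite order $n$, and $f \colon A \to B$ a surjective
homomorphism of abelian varieties with connected fibers.
\end{theorem}

\subsection{Nondegenerate characters}

Instead of studying the components of $S^k_m(A,M)$, we look at one character at a
time.

\begin{definition}
A character $\rho \in \Char(A)$ is \emph{nondegenerate} if it has infinite order
on $\pi_1(C)$ for every nonzero abelian subvariety $C \subseteq A$. A complex
$K \in \Dbc(\CC_A)$ is \emph{integral} if it is a direct summand of $(\rat M)_\CC$
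for some $M \in \Db\MHM(A)$ with a $\ZZ$-structure.
\end{definition}

\begin{theorem} \label{thm:vanishing}
If $K$ is integral and $\rho$ is nondegenerate, then
$\dim H^k_\rho(K) = \chi(A, \pH^k K)$ for every $k \in \ZZ$.
\end{theorem}

The right-hand side does not involve $\rho$. Since every character is, up to
torsion, the pullback of a nondegenerate character of some quotient of $A$,
Theorem~\ref{thm:main} will follow in a few lines.

The use of convolution to prove vanishing is due to Kr\"amer and Weissauer
\cite{KW}. Their vanishing theorem, which includes a torsion statement for perverse
sheaves of geometric origin, is the closest precursor of
Theorem~\ref{thm:vanishing}. Convolution appears in \cite{Schnell-torsion} too, and
we take from that paper the appeal to Kronecker's theorem and the Galois argument
for completeness. The other ingredient is the description of simple perverse
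sheaves with Euler characteristic zero, due to Weissauer
\cite{Weissauer-degenerate} and Schnell \cite{Schnell-holonomic}. Yun \cite{Yun}
recently combined it with convolution to study Dolbeault support loci. We do not
quote this description, but prove the form that we need by one computation of
vanishing cycles (Proposition~\ref{prop:negligible}). That proof, and the
induction-free route through nondegenerate characters, are to our knowledge the new
parts of this paper.

\begin{note}
For the conjecture of Beauville and Catanese, one applies Theorem~\ref{thm:main} to
the direct image of the constant Hodge module under the Albanese morphism; see
\cite{Schnell-torsion}.
\end{note}

\section{Preparation for the proof}

A \emph{constituent} of $K \in \Dbc(\CC_A)$ means a simple subquotient of one of
the perverse sheaves $\pH^q K$. The \emph{convolution} of two complexes is
$K * K' = \derR\mu_*(K \boxtimes K')$, where $\mu \colon A \times A \to A$ is
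addition. Because $\mu^*\CC_\rho \simeq \CC_\rho \boxtimes \CC_\rho$, the
projection and K\"unneth formulas give
\begin{equation} \label{eq:kunneth}
  H^*_\rho(K * K') \simeq H^*_\rho(K) \otimes H^*_\rho(K').
\end{equation}
Using a triangulation adapted to $K$, one computes $H^*_\rho(K)$ by a finite
complex of fixed finite-dimensional vector spaces whose differentials are regular
functions of $\rho$. Hence the cohomology support loci are Zariski closed, and
$\chi(A, K \otimes \CC_\rho) = \chi(A,K)$.

\subsection{Variations of Hodge structure}

Let $U$ be a smooth connected quasi-projective variety. By a
\emph{$\ZZ$-variation} on $U$ we mean a local system $L$ of free abelian groups of
finite rank that underlies a polarizable variation of Hodge structure. Deligne's
theorem \cite[1.12 and 1.13]{Deligne-finitude} says that $L_\CC$ is semisimple, and
that each simple summand underlies a polarizable complex variation of Hodge
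structure. The following consequence is classical
\cite[Corollaire~4.2.8]{Deligne-II}.

\begin{lemma} \label{lem:kronecker}
If $L$ is a $\ZZ$-variation on $U$, and $\sigma$ is a character of $\pi_1(U)$ with
$\CC_\sigma \subseteq L_\CC$, then $\sigma$ has finite order.
\end{lemma}

\begin{proof}
A rank one summand of $L_\CC$ has a nonzero flat hermitian form, and so is
unitary. This applies to $\alpha \circ \sigma$ for all $\alpha \in \Aut(\CC)$,
since $L_\CC$ is defined over $\QQ$. The values of $\sigma$ are eigenvalues of
integer matrices. They are therefore algebraic integers with all conjugates on the
unit circle, hence roots of unity by Kronecker's theorem. Finally, $\pi_1(U)$ is
finitely generated.
\end{proof}

\subsection{Integral complexes}

From Saito's theory \cite{Saito-HM,Saito-MHM} we use two facts. Direct images,
inverse images, and exterior products exist on $\Db\MHM$ and commute with $\rat$.
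Moreover, mixed Hodge modules have finite length, and a simple one has underlying
perverse sheaf $\IC(\VV)$, the intersection complex of a polarizable variation of
$\QQ$-Hodge structure $\VV$ on a smooth connected locally closed subvariety.

\begin{lemma} \label{lem:integral}
\begin{enumerate}
\item[(a)] Integral complexes are stable under direct images by homomorphisms,
under convolution, and under tensoring by $\CC_\tau$ for $\tau$ of finite order.
\item[(b)] Every constituent of an integral complex is integral. It is a direct
summand of $\IC(L_\CC)$ for a $\ZZ$-variation $L$ on a smooth connected locally
closed subvariety $U \subseteq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three operations above are also defined on constructible complexes over $\ZZ$,
compatibly with extension of scalars. If $\tau^n = 1$, then $K \otimes \CC_\tau$ is
a summand of $[n]_*[n]^*K$, where $[n] \colon A \to A$ is multiplication by $n$.
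This proves (a).

For (b), we use a d\'evissage similar to the one for pure modules in \cite{Wang}.
First, $\IC(L_\QQ)$ has a $\ZZ$-structure for every $\ZZ$-variation $L$. Indeed,
Deligne's formula \cite[2.1.11]{BBD} builds it from direct images and ordinary
truncations, which can be applied to $L$ itself. Second, the cone of any morphism
$E_\QQ \to E'_\QQ$, with $E, E' \in \Dbc(\ZZ_A)$, has a $\ZZ$-structure. Indeed,
$\Hom(E_\QQ, E'_\QQ) = \Hom(E,E') \otimes \QQ$ by constructibility and
compactness, so a nonzero multiple of the morphism is defined over $\ZZ$.

Now let $\rat M \simeq E_\QQ$. We claim that every simple subquotient $N$ of a
cohomology module of $M$ satisfies $\rat N \simeq \IC(L_\QQ)$ for a
$\ZZ$-variation $L$. This gives (b), because $\IC(L_\CC)$ is semisimple.

We induct on the total length of the cohomology modules. After a shift, the highest
nonzero one is in degree $0$. Choose a simple quotient $N$ of it, with
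$\rat N = \IC(\VV)$ for a variation $\VV$ on a subvariety $U$ of dimension $s$, and
form the triangle
\[
  M' \to M \to N \to M'[1].
\]
Then $M'$ has smaller total length and lives in degrees $\leq 0$. In particular,
the ordinary cohomology sheaf $\shH^{1-s}(\rat M')$ has support of dimension less
than $s$. After shrinking $U$, the sheaf $(\shH^{-s}E)|_U$ is thus locally constant
and $(\shH^{-s}E_\QQ)|_U \to \VV$ is surjective. The image $L$ of
$(\shH^{-s}E)|_U$ is a $\ZZ$-variation with $L_\QQ = \VV$, so the claim holds for
$N$. By the two remarks above, $N$ and then $M'$ have $\ZZ$-structures, and
induction applies to $M'$.
\end{proof}

\subsection{Vanishing cycles and one-forms}

Let $h$ be a holomorphic function on a complex manifold $X$. For a bounded complex
of sheaves $K$, put
\[
  \phi_h K = \bigl(\derR\Gamma_{\{\re h \geq 0\}} K\bigr)\big|_{h^{-1}(0)},
\]
extended by zero to $X$. On constructible complexes, this is the vanishing cycle
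functor in its perverse normalization \cite[\S8.6 and Exercise~VIII.13]{KS}. Our
$h$ will be either a submersion or zero; note that $\phi_0$ is the identity. The
formula shows that $\phi$ commutes with proper direct images, with pullback by
submersions, and with tensoring by local systems. We recall the following facts
about $\phi_h$ and the singular support $\ssupp(K) \subseteq T^*X$.
\begin{enumerate}
\item[(V1)] On constructible complexes, $\phi_h$ is exact for the perverse
t-structure \cite[Corollary~10.3.13]{KS}.
\item[(V2)] If $K$ is constructible, $\ssupp(K)$ is a closed conic complex
Lagrangian subvariety \cite[Theorem~8.5.5]{KS}. One has
$\ssupp(K \boxtimes K') \subseteq \ssupp(K) \times \ssupp(K')$
\cite[Proposition~5.4.1]{KS}.
\item[(V3)] If $dh(x) \notin \ssupp(K)$, then $\phi_h K$ vanishes near $x$. This
is immediate from the definition of $\ssupp(K)$.
\item[(V4)] Let $Y \subseteq X$ be a submanifold. Suppose that $p = dh(x)$ lies in
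the conormal bundle $T^*_Y X$, and that $\ssupp(K) = T^*_Y X$ near $p$. Then
$\phi_h K \simeq \phi_h(G_Y)$ near $x$, where $G_Y$ is the constant complex on $Y$
given by a nonzero complex of vector spaces $G$.
\end{enumerate}
For (V4), \cite[Proposition~6.6.1]{KS} says that $K$ and some $G_Y$ are connected
by morphisms whose cones do not have $p$ in their singular supports. By (V3), these
become isomorphisms near $x$ after applying $\phi_h$. We have $G \neq 0$ because
$p \in \ssupp(K)$.

Let $V = H^0(A, \Omega_A^1)$, and let $\gamma \colon T^*A = A \times V \to V$ be
the projection. A \emph{primitive} of $\xi \in V$ is a holomorphic function $h$ on
an open subset of $A$ with $dh = \xi$.

\begin{definition}
A perverse sheaf $P$ on $A$ is \emph{negligible} if, for all $\xi$ in a dense
Zariski-open subset of $V$, one has $\phi_h P = 0$ for every primitive $h$ of
$\xi$.
\end{definition}

By (V1), subquotients of negligible perverse sheaves are negligible. The condition
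is equivalent to $\chi(A,P) = 0$ by the index formula \cite{FK}, but we shall not
use this. The next lemma is known from \cite{KW}, and the argument is in the spirit
of \cite{Kraemer}.

\begin{lemma} \label{lem:convolution}
If $P$ is perverse, then $\pH^q(P * P)$ is negligible for every $q \neq 0$.
\end{lemma}

\begin{proof}
Since $\dim \ssupp(P) \leq \dim V$, the set
$Z = \{\, a \in A \mid (a,\xi) \in \ssupp(P) \,\}$ is finite for general $\xi$. Let
$h$ be a primitive of such a $\xi$. Then $d(h \circ \mu) = (\xi,\xi)$, so by
(V1)--(V3), $\phi_{h \circ \mu}(P \boxtimes P)$ is a perverse sheaf supported in
the finite set $Z \times Z$. Its direct image $\phi_h(P * P)$ is therefore
perverse, and (V1) gives $\phi_h\, \pH^q(P * P) = 0$ for $q \neq 0$.
\end{proof}

\subsection{Simple negligible perverse sheaves}

For an abelian subvariety $C \subseteq A$, let $C^\perp \subseteq V$ be the space
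of one-forms that restrict to zero on $C$. The following lemma is due to Weissauer
\cite{Weissauer-Gauss}; our proof is close to that of
\cite[Proposition~3.3]{DHL}.

\begin{lemma} \label{lem:gauss}
Let $\Lambda \subseteq T^*A$ be an irreducible closed conic Lagrangian subvariety.
There is an abelian subvariety $C \subseteq A$ such that
$\gamma(\Lambda) = C^\perp$ and $\Lambda$ is stable under translation by $C$.
\end{lemma}

\begin{proof}
The image $W = \gamma(\Lambda)$ is an irreducible closed cone, say of dimension
$g - d$. Let $\Lambda^\circ$ be a smooth dense Zariski-open subset of $\Lambda$ on
which $\gamma$ is a submersion to the smooth locus of $W$. Take
$(a,\xi) \in \Lambda^\circ$, and let $\Lambda_\xi \subseteq A$ be the fiber of
$\Lambda$ over $\xi$. For $v \in T_a\Lambda_\xi$ and $\eta \in T_\xi W$, there are
tangent vectors to $\Lambda$ of the form $(v,0)$ and $(u,\eta)$. Their symplectic
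product vanishes, so $\eta(v) = 0$. Comparing dimensions, we get
\[
  T_a \Lambda_\xi = (T_\xi W)^\perp .
\]
This space does not depend on $a$. Thus $\Lambda_\xi$ agrees near $a$ with an open
piece of $a + C_\xi$, where $C_\xi = \exp\bigl((T_\xi W)^\perp\bigr)$. By analytic
continuation, $\Lambda_\xi$ contains $a + C_\xi$, and hence its closure. Since
$\Lambda_\xi$ has dimension $d$ at $a$, the Lie subgroup $C_\xi$ has the same
dimension as its closure, and so it is an abelian subvariety.

As $W$ is a cone, $\xi \in T_\xi W = C_\xi^\perp$. There are only countably many
abelian subvarieties in $A$, so a dense open subset of $W$ is covered by countably
many spaces $C^\perp$ of dimension $g - d$. Therefore $W = C^\perp$ for one of
them. It follows that $C_\xi = C$ for all $\xi \in \gamma(\Lambda^\circ)$. Hence
$C + \Lambda^\circ \subseteq \Lambda$, and we conclude by taking closures.
\end{proof}

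\begin{proposition} \label{prop:negligible}
Let $P$ be a simple negligible perverse sheaf on $A$. Then
\[
  P \simeq \CC_\sigma \otimes f^*Q[d],
\]
where $f \colon A \to B$ is the quotient by an abelian subvariety $C$ of dimension
$d \geq 1$, $Q$ is a perverse sheaf on $B$, and $\sigma \in \Char(A)$.
\end{proposition}

\begin{proof}
Among the images under $\gamma$ of the components of $\ssupp(P)$, choose one of
maximal dimension. By Lemma~\ref{lem:gauss}, it has the form $W = C^\perp$. Put
$d = \dim C$ and let $f \colon A \to B = A/C$ be the quotient, so that
$T^*B = B \times W$. All components with image $W$ are stable under $C$. Their
union is therefore the preimage in $A \times W$ of a conic Lagrangian subvariety
$\Lambda' \subseteq T^*B$, each component of which maps onto $W$.

Outside a closed subset of dimension less than $\dim W$, the variety $\Lambda'$ is
\'etale over $W$ and is locally the conormal bundle of a submanifold. A general
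$\xi \in W$ avoids the image of this subset. By maximality, it also avoids the
images of the remaining components of $\ssupp(P)$. Fix such a $\xi$ and a point
$(b,\xi) \in \Lambda'$, near which $\Lambda' = T^*_Y B$. Let $\ell$ be the
primitive of $\xi$ with $\ell(b) = 0$, on a ball around $b$ that contains no other
point $b'$ with $(b',\xi) \in \Lambda'$. Set $h = \ell \circ f$ and
$F = f^{-1}(b)$.

We compute $\phi_h P$, which is supported in $F$ by (V3). \'Etaleness means that
the graph of $d\ell$ is transverse to $T^*_Y B$ at $(b,\xi)$, so $\ell|_Y$ has a
nondegenerate critical point at $b$. Near $F \times \{\xi\}$, the singular support
of $P$ is the conormal bundle of $f^{-1}(Y)$. Near each point of $F$, (V4) and the
Morse lemma therefore give
\[
  \phi_h P \simeq \phi_h(f^*G_Y) \simeq f^*\phi_\ell(G_Y) \simeq G_F[-\dim Y]
\]
for some $G \neq 0$. Since $\phi_h P$ is perverse, it follows that
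$\phi_h P \simeq \Phi[d]$ for a nonzero local system $\Phi$ on $F$. This holds for
general $\xi \in W$ and $P$ is negligible, so $W \neq V$ and $d \geq 1$.

The group $\pi_1(F) = \pi_1(C)$ is abelian and is a direct summand of $\pi_1(A)$.
Hence $\Phi$ contains $\CC_\sigma|_F$ for some $\sigma \in \Char(A)$. Put
$P' = P \otimes \CC_{\sigma^{-1}}$. The complex
$\phi_\ell\, \derR f_* P' \simeq \derR f_*\, \phi_h P'$ is supported at $b$, and
its cohomology in degree $-d$ is
$H^0(F, \Phi \otimes \CC_{\sigma^{-1}}) \neq 0$. By (V1),
\[
  \pH^{-d}\, \derR f_* P' \neq 0.
\]
Let $Q$ be a simple subobject of this perverse sheaf. As $f$ is smooth with
connected fibers of dimension $d$, the complex $\derR f_* P'$ has no perverse
cohomology below degree $-d$, and $f^*Q[d]$ is a simple perverse sheaf
\cite[4.2.4--4.2.6]{BBD}. We thus have a nonzero morphism $Q[d] \to \derR f_* P'$.
Its adjoint $f^*Q[d] \to P'$ is a nonzero morphism of simple perverse sheaves,
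hence an isomorphism.
\end{proof}

\section{Proof of the theorem}

\subsection{Cohomology at a nondegenerate character}

We first prove Theorem~\ref{thm:vanishing}. Fix a nondegenerate character
$\rho \in \Char(A)$.

\paragraph{Step 1.}
\emph{If a simple perverse sheaf $P$ is integral and negligible, then
$H^*_\rho(P) = 0$.}

Write $P \simeq \CC_\sigma \otimes f^*Q[d]$ as in
Proposition~\ref{prop:negligible}. By Lemma~\ref{lem:integral}(b), $P$ is also a
summand of $\IC(L_\CC)$ for a $\ZZ$-variation $L$ on some $U$. Its support is then
$\overline{U}$, and $P|_U = L'[\dim U]$ for a nonzero summand $L'$ of $L_\CC$. The
support is a union of fibers of $f$, so there is a fiber $F$ in which $F \cap U$ is
Zariski open and dense. On $F \cap U$, the local system $L'$ is a sum of copies of
$\CC_\sigma$. Since $\pi_1(F \cap U) \to \pi_1(F) = \pi_1(C)$ is surjective,
Lemma~\ref{lem:kronecker}, applied to $L|_{F \cap U}$, shows that $\sigma$ has
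finite order on $\pi_1(C)$.

But $\rho$ has infinite order on $\pi_1(C)$, so $\sigma\rho$ is nontrivial there.
A nontrivial rank one local system on a torus has no cohomology, whence
$\derR f_*\CC_{\sigma\rho} = 0$. The projection formula now gives
$H^*_\rho(P) = 0$.

\paragraph{Step 2.}
\emph{If a simple perverse sheaf $P$ is integral, then $H^k_\rho(P) = 0$ for
$k \neq 0$.}

Suppose that $H^k_\rho(P) \neq 0$. Then $H^{2k}_\rho(P * P) \neq 0$ by
\eqref{eq:kunneth}. So for some $q$, there is a simple subquotient $P_1$ of
$\pH^q(P * P)$ with $H^{2k-q}_\rho(P_1) \neq 0$. It is integral by
Lemma~\ref{lem:integral}, and hence not negligible by Step~1.
Lemma~\ref{lem:convolution} forces $q = 0$, which means that
$H^{2k}_\rho(P_1) \neq 0$. Repeating the argument, we get simple integral perverse
sheaves $P_n$ with $H^{2^n k}_\rho(P_n) \neq 0$ for all $n \geq 1$. The cohomology
of a perverse sheaf on $A$ lies in degrees $-g, \dotsc, g$, and therefore $k = 0$.

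\paragraph{Step 3.}
Let $K$ be any integral complex. Step~2 applies to its constituents, by
Lemma~\ref{lem:integral}(b), so $H^p_\rho(\pH^q K) = 0$ for $p \neq 0$. The
spectral sequence $H^p_\rho(\pH^q K) \Rightarrow H^{p+q}_\rho(K)$ then gives
\[
  \dim H^k_\rho(K) = \dim H^0_\rho(\pH^k K)
  = \chi(A, \pH^k K \otimes \CC_\rho) = \chi(A, \pH^k K).
\]
This proves Theorem~\ref{thm:vanishing}. \qed

\subsection{An arithmetic subvariety through every point}

We turn to Theorem~\ref{thm:main}. Put $K = (\rat M)_\CC$ and $S = S^k_m(A,M)$,
and let $\rho$ be any point of $S$. Choose an abelian subvariety $C \subseteq A$ of
maximal dimension such that $\rho$ has finite order on $\pi_1(C)$, and let
$f \colon A \to B$ be the quotient by $C$. Since $\pi_1(C)$ is a direct summand of
$\pi_1(A)$, we can write
\[
  \rho = \tau \cdot f^*\psi_0,
\]
with $\tau \in \Char(A)$ of finite order and $\psi_0 \in \Char(B)$. The character
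$\psi_0$ is nondegenerate: if it had finite order on a nonzero abelian subvariety
$B' \subseteq B$, then $\rho$ would have finite order on the abelian subvariety
$f^{-1}(B')$, which is larger than $C$.

The complex $K' = \derR f_*(K \otimes \CC_\tau)$ is integral by
Lemma~\ref{lem:integral}(a), and the projection formula gives
\[
  H^k_{\tau \cdot f^*\psi}(K) \simeq H^k_\psi(K')
  \qquad \text{for all } \psi \in \Char(B).
\]
By Theorem~\ref{thm:vanishing} on $B$, this space has the same dimension for all
nondegenerate $\psi$. That dimension is at least $m$, as we see by taking
$\psi = \psi_0$. The nondegenerate characters form the complement of countably many
proper subvarieties of $\Char(B)$, so they are Zariski dense. Since $S$ is closed,
\[
  \rho \in \tau \cdot f^*\Char(B) \subseteq S.
\]
Thus $S$ is a union of arithmetic subvarieties. There are only countably many of
these, and an irreducible complex variety is not a countable union of proper closed
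subsets. Each of the finitely many irreducible components of $S$ is therefore an
arithmetic subvariety.

\subsection{Completeness}

Let $\tau \cdot f^*\Char(B)$ be a component of $S$, with $\tau$ of order $n$, and
let $j$ be prime to $n$. Choose $\alpha \in \Aut(\CC)$ that raises the $n$-th roots
of unity to the $j$-th power. Because $\rat M$ has rational coefficients, $\alpha$
induces a semilinear bijection $H^k_\rho(K) \to H^k_{\alpha \circ \rho}(K)$ for
every $\rho$. The map $\rho \mapsto \alpha \circ \rho$ therefore preserves $S$. It
carries $\tau \cdot f^*\Char(B)$ onto $\tau^j \cdot f^*\Char(B)$, so this set is
contained in $S$ as well. Theorem~\ref{thm:main} is proved. \qed

\end{document}
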